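\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\X{{\mathcal X}}
\def\Y{{\mathcal Y}}
\def\O{{\mathcal O}}
\def\L{{\mathcal L}}
\def\W{{\mathcal W}}
\def\E{{\mathcal E}}
\def\F{{\mathbb F}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\Ql{\overline{\Q}_\ell}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}

\title{$\epsilon$-Constants of Tame Actions with Arbitrary Fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a finite group $G$ act tamely on a regular scheme $\X$, flat and projective over $\Z$, and let $V$ be a virtual representation of $G$ with real character, dimension $0$ and trivial determinant. We give a closed formula for the sign of $\epsilon(\X/G,V)$ in terms of the archimedean constant and the ramification locus. It holds in every dimension, with no hypothesis on the fibers or on the quotient. For orthogonal $V$ in odd relative dimension only the crossing locus contributes, which extends a theorem of Glass on arithmetic surfaces. Under Glass's hypotheses on the fibers we also remove the conditions on the dimension and determinant of $V$. For general fibers, neither these conditions nor tameness can be dropped.
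\end{abstract}

\section{Introduction}

We begin with the notation and the statements of our results. Throughout, $\X$ is a regular scheme, flat and projective over $\Z$, with fibers of pure dimension $d$. A finite group $G$ acts on $\X$, and the action is tame: the inertia group $I_x$ of a point $x$ of characteristic $p>0$ has order prime to $p$. Put $\Y=\X/G$. The constant in the conjectural functional equation of the $L$-function of a virtual representation $V$ of $G$ is a product
$$\epsilon(\Y,V)=\epsilon_\infty(\Y,V)\prod_p\epsilon_p(\Y,V)$$
of local constants, which are defined unconditionally. When these are real we denote their signs by $W(\Y,V)$, $W_\infty(\Y,V)$ and $W_p(\Y,V)$.

Glass \cite{G1} showed that $W(\Y,V)$ can be recovered from $\epsilon_\infty(\Y,V)$ and from data at the crossing points of the fibers of $\Y$. He assumes that $d=1$, that $V$ is orthogonal of dimension zero and trivial determinant, and that the following holds for every $p$.
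\begin{enumerate}
\item[(NC)] $\Y$ is regular, and the fiber $\Y_p$ has normal crossings, with smooth components whose multiplicities are prime to $p$.
\end{enumerate}
This hypothesis comes from the formulae of Saito \cite{S1}. It forces wild inertia to act trivially on the cohomology of the generic fiber, so in general it cannot be reached by changing the model. We will remove both (NC) and the restriction on $d$.

Let $B_p\subset\X_p$ be the reduced locus where $I_x\ne1$. For a $G$-variety $S$ over $\F_p$, let $W(S,V)$ be the sign of the determinant of minus Frobenius on $(H^*_c(S)\otimes V)^G$. If $V$ has real character and trivial determinant, put
$$\Delta(g,V)=(-1)^{r/2}\det(1-g\mid V/V^g),\qquad r=\dim V-\dim V^g .$$
Let $E$ be the field generated over $\Q$ by the roots of unity of order prime to $p$. For a power $q$ of $p$, let $\varphi_q$ be the automorphism of $E$ which raises them to the $q$-th power. If $\Delta$ is a nonzero square in $E$ and is fixed by $\varphi_q$, write
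$$\leg{\Delta}{q}=\varphi_q(\sqrt\Delta)/\sqrt\Delta=\pm1 .$$
Finally, Definition \ref{def:cg} attaches an integer $c_g$ to each $g\neq 1$ of order prime to $p$. It is the Euler characteristic of a variety of eigenlines of $g$ in the tangent spaces along $B_p$.

\begin{theorem}\label{thm:main}
Let $d$ be arbitrary, and let $V$ have real character, dimension zero and trivial determinant. For every prime $p$,
$$W_p(\Y,V)=W(B_p,V)\leg{\prod_g\Delta(g,V)^{c_g}}{p},$$
where $g$ runs over the nontrivial conjugacy classes of order prime to $p$.
\end{theorem}

This covers symplectic as well as orthogonal $V$. Define the \emph{crossing locus} $Z_p\subset B_p$ to be the set of points $x$ at which the fixed locus of $I_x$ has codimension at least two in $\X$.

\begin{theorem}\label{thm:cross}
Let $d$ be odd, and let $V$ be orthogonal of dimension zero and trivial determinant.
\begin{enumerate}
\item[a.] $W_p(\Y,V)$ is given by formula \eqref{eq:cross}, which involves only the $G$-variety $Z_p$ and the $G$-bundle of tangent spaces to $\X$ along it. It equals $1$ if $Z_p$ is empty.
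\item[b.] Suppose that $d=1$, that $\Y$ is regular, and that the branch divisor of $\X\to\Y$ has smooth components and normal crossings. Then
$$W(\Y,V)=W_\infty(\Y,V)\prod_z(-1)^{\dim V^{G_z}}\leg{\Delta(g_z,V)\Delta(g'_z,V)}{q_z}.$$
Here $z$ runs over the crossing points of the branch divisor, $q_z$ is the order of the residue field of $z$, $G_z$ is the decomposition group of a point $x$ above $z$, and $g_z,g'_z$ generate the inertia groups of the two ramified curves through $x$.
\end{enumerate}
\end{theorem}

Part (b) contains Glass's theorem, and it is sharper even under his hypotheses. His formula involves residues attached to an auxiliary canonical divisor, and it runs over all crossing points of the fibers. Here there is no auxiliary choice, and only crossings of two branched components occur.

When (NC) does hold, the conditions on $V$ can be removed instead.

\begin{theorem}\label{thm:allV}
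Let $d$ be odd and assume {\rm (NC)} at $p$. For every orthogonal virtual representation $V$, the sign $W_p(\Y,V)$ is given by formula \eqref{eq:allV}. Besides the restriction of the cover to the intersections of components of $\Y_p$, this formula uses only the multiplicities, Euler characteristics and tame monodromy of the components.
\end{theorem}

We give no formula when both (NC) and the conditions on $V$ fail. Section \ref{sec:ex} shows that in this case $W_p(\Y,V)$ is not determined even by the whole $G$-scheme $\X_p$, and that the same happens for wild actions.

Section \ref{sec:back} collects the earlier work that we use, and Section \ref{sec:main} contains the proofs. The square of $\epsilon_p(\Y,V)$ can be computed by duality, using only the regularity of $\X$. We show that congruences between the constants of different representations then determine the square root.

\section{Background}\label{sec:back}

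For $d=0$, orthogonal root numbers are positive by the theorem of Fr\"ohlich and Queyrut \cite{FQ}. Deligne \cite{D2} explained this by Stiefel--Whitney classes, and Saito \cite{S2} extended it to orthogonal motives of even weight. For odd $d$ and orthogonal $V$ the middle cohomology is symplectic, and both signs occur. The closest earlier results in this case are those of \cite{G1} and its sequel \cite{G2}. Symplectic $V$ are studied in \cite{CEPT1,CEPT2,CPT}, again by means of \cite{S1}. Formulae for root numbers of abelian varieties in terms of their Galois representations are given in \cite{R,Bi}.

From now on we fix $p$, and write $k=\overline{\F}_p$ and $X=\X\otimes\overline{\Q}_p$. Let $\W\supset I\supset P$ be the Weil, inertia and wild inertia groups of $\Q_p$, and let $F$ be a geometric Frobenius. For each $\ell\ne p$ we fix an isomorphism $\Ql\cong\C$, and we let $\O_\ell$ be the ring of integers of the maximal unramified extension of $\Q_\ell$. Varieties are quasi-projective and may be reducible, and $e(S)$ is the Euler characteristic of $S_k$ with compact supports.

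\begin{definition}
Let $V$ be a virtual representation of $G$.
\begin{enumerate}
\item[a.] For a $G$-variety $S$ over $\F_p$, put
$$H(S,V)=\sum_i(-1)^i(H^i_c(S_k,\Ql)\otimes V)^G$$
and $\epsilon(S,V)=\det(-F\mid H(S,V))^{-1}$.
\item[b.] Let $M(V)$ be the semisimplification of $\sum_i(-1)^i(H^i(X,\Ql)\otimes V)^G$, a virtual representation of $\W$.
\item[c.] Put $\epsilon_0(M)=\epsilon(M,\psi,dx)\det(-F\mid M^I)$, where $\epsilon(M,\psi,dx)$ is the local constant of \cite{D1}. We take $\psi$ trivial on $p\Z_p$ but not on $\Z_p$, and we give $p\Z_p$ volume $1$.
\item[d.] Put $\epsilon_p(\Y,V)=\epsilon_0(M(V))\,\epsilon(\X_p,V)$.
\end{enumerate}
\end{definition}

These are the constants of \cite{CEPT1,G1}, up to replacing $V$ by its dual. The class $H(S,V)$ is independent of $\ell$, since the traces of the elements $gF^n$ with $n>0$ count points on twists of $S$. For the same reason $\epsilon(S,V)$ is real if $V$ has real character. The class $M(V)$ is independent of $\ell$ by \cite[Theorem 0.1]{S3}, applied to the graphs of the elements of $G$.

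Class field theory identifies $I/P$ with $\varprojlim\F_{p^f}^*=\varprojlim\mu_n(k)$. Fix a topological generator $t=(\zeta_n)$. Call a virtual representation $\Lambda$ of $I/P$ \emph{stable} if each character $\chi$ has the same multiplicity in $\Lambda$ as $\chi^p$. For an orbit $\Lambda=\chi+\chi^p+\dots+\chi^{p^{f-1}}$ of length $f$ put
$$\tau(\Lambda)=-\sum_{a\in\F_{p^f}^*}\chi^{-1}(a)\psi(\Tr a),$$
and extend $\tau$ multiplicatively to all stable $\Lambda$.

\begin{theorem}[Deligne; Deligne--Henniart]\label{thm:local}
The constant $\epsilon_0$ is multiplicative, and is inductive in dimension zero. Moreover:
\begin{enumerate}
\item[a.] There is an integer $b=b(M)$ with $\epsilon_0(M\otimes\alpha)=\alpha(F)^b\epsilon_0(M)$ for all unramified characters $\alpha$.
\item[b.] If $\dim M=0$, $\det M=1$ and $M^*=M(d)$, then $\epsilon(M,\psi,dx)^2=p^{(d+1)a(M)}$, where $a(M)$ is the exponent of the Artin conductor.
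\item[c.] If $M$ is tame, then $\epsilon_0(M)=(-1)^{\dim M}\tau(M|_I)$.
\item[d.] If $M$ is $\ell$-integral and $\ell\neq p$, then $\epsilon_0(M)$ is an $\ell$-adic unit whose residue class depends only on the semisimplified reduction of $M$.
\item[e.] Let $\sigma$ be a representation of the Weil group of a $p$-adic field, with no nonzero vector fixed by wild inertia. There is an element $w$ of that group such that $\epsilon_0(\sigma\otimes A)=\det(w\mid A)$ for all tame virtual $A$ of dimension zero.
\end{enumerate}
\end{theorem}

Parts (a)--(c) follow from the formulary in \cite[\S5]{D1}, part (d) is \cite[6.5]{D1}, and part (e) is a case of \cite[4.6]{DH}. The next result follows from the twist formula of Guignard \cite[\S1]{Gu}, which extends the smooth projective case of \cite{UYZ}.

\begin{theorem}\label{thm:twist}
Let $S$ be a proper $\F_p$-scheme, ${\mathcal F}$ a constructible $\Ql$-sheaf on $S$, and ${\mathcal V}$ a difference of two lisse sheaves of the same rank and determinant. Then $R\Gamma(S_k,{\mathcal F}\otimes{\mathcal V})$ has virtual dimension $0$, and $F$ has determinant $1$ on it.
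\end{theorem}

Finally, suppose that $G$ acts tamely on a projective variety over $k$, and let $S$ be a locally closed subvariety stable under $g\in G$. Then
\begin{equation}\label{eq:lef}
\Tr(g\mid H^*_c(S,\Ql))=e(S^g).
\end{equation}
If the order of $g$ is prime to $p$, this is \cite[3.2]{DL}. Otherwise $g$ has no fixed point on the closure of $S$ or on its boundary, and the Lefschetz--Verdier formula gives trace zero on each.

\section{Main Results}\label{sec:main}

Write $B=B_p$ and $U=\X_p-B$. Let $R_0(G)$ be the group of virtual representations of dimension zero, and let $R_1(G)\subset R_0(G)$ consist of those with real character and trivial determinant.

\subsection{Fixed Loci and Gauss Sums}

\begin{lemma}\label{lem:fixed}
The group $G$ acts freely on $X$. The sheaf $\Omega^1_{\X/\Z}|_B$ is locally free of rank $d+1$; let $T$ be its dual. For each subgroup $H\ne1$, the fixed locus $B^H$ is smooth and projective over $\F_p$, with tangent bundle $(T|_{B^H})^H$.
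\end{lemma}

\begin{proof}
If an element of prime order $r$ fixed a point of $X$, its fixed scheme would meet the fiber over $r$ by properness. This contradicts tameness, so $\X^H$ is supported in finitely many fibers.

Let $(R,\mathfrak m)$ be the completed strict local ring at a point of $\X^H(k)$. Since $p\nmid|H|$, the $H$-module $\mathfrak m/\mathfrak m^2$ lifts to a projective $H$-module $N^H\oplus N'$ over the Witt ring of $k$, with an equivariant map to $\mathfrak m$. The image generates $R$ topologically over the Witt ring, so the ideal of $\X^H$ is generated by the image of $N'$. Hence $\X^H$ is regular. Being reduced and vertical, it has $p$ in its ideal. The class of $p$ in $\mathfrak m/\mathfrak m^2$ is therefore invariant and comes from $N'$, so it is zero. Thus $\mathfrak m/\mathfrak m^2$ is the fiber of $\Omega^1_{\X/\Z}$, and the assertions follow.
\end{proof}

\begin{definition}\label{def:cg}
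Let $\L$ be the variety of pairs $(x,\lambda)$, where $x\in B$ and $\lambda\subset T_x$ is a line which no nontrivial element of $I_x$ fixes pointwise. For $g\ne1$ of order $n$ prime to $p$, let $\L_g\subset\L_k$ be the locus where the stabilizer of $(x,\lambda)$ is $\langle g\rangle$ and $g$ acts on $\lambda$ by $\zeta_n$. With $C_G(g)$ the centralizer of $g$, put
$$c_g=e(\L_g/C_G(g)),\qquad \Lambda(V)=\sum_g c_g\,g^*V .$$
The sum is over the nontrivial conjugacy classes of order prime to $p$, and $g^*V$ is the representation of $I/P$ in which $t$ acts as $g$.
\end{definition}

Galois conjugation by Frobenius carries $\L_{g^p}$ to $\L_g$. So $c_{g^p}=c_g$, and $\Lambda(V)$ is stable. The stabilizer of a point of $\L_k$ acts faithfully on $\lambda$, so the $\L_g$ partition the locus where the stabilizer is nontrivial. By \eqref{eq:lef}, the character of $C_G(g)$ on $H_c^*(\L_g)$ is $c_g\Ind_{\langle g\rangle}^{C_G(g)}1$. It follows that
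\begin{equation}\label{eq:dimL}
\dim H(\L,V)=\sum_gc_g\dim V^g\qquad(V\in R_0(G)).
\end{equation}

Part (a) of the next lemma restates classical evaluations of Gauss sums, used for root numbers in \cite{FQ,R}. The element in part (b) is a finite level of Anderson's gamma function \cite{A}; Yasuda \cite{Y} treats tame local constants in a similar way.

\begin{lemma}\label{lem:gauss}
\begin{enumerate}
\item[a.] If $\Lambda$ is stable and self-dual with trivial determinant, and $r=\dim\Lambda-\dim\Lambda^t$, then $\tau(\Lambda)=p^{r/2}\leg{\Delta(t,\Lambda)}{p}$.
\item[b.] Let $\ell\neq p$ and $p\nmid n$. There is a polynomial $\gamma\in\O_\ell[x]$, invertible modulo $x^n-1$, such that $\tau(\Lambda)=\det(\gamma(t)\mid\Lambda)$ for every stable $\Lambda$ on which $t^n=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Both sides are multiplicative and equal $1$ on the trivial character. So we may take $\Lambda=\sum_{j<h}(\chi^{p^j}+\chi^{-p^j})$, where $\chi$ has order $n>1$ and $h>0$ is minimal with $q=p^h\equiv\pm1\pmod n$. Choose a root of unity $\xi$ of order prime to $p$ with $\xi^2=\chi(t)$. Then $\prod_{j<h}(\xi^{p^j}-\xi^{-p^j})$ is a square root of $\Delta(t,\Lambda)$, so the symbol equals $(\xi^q-\xi^{-q})/(\xi-\xi^{-1})$.

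If $q\equiv1\pmod n$, this is $\xi^{q-1}=\chi(-1)$, with $\chi$ viewed on $\F_q^*$. On the other side, $\tau(\Lambda)=\chi(-1)q$.

Otherwise the symbol is $-\xi^{q+1}$, and $\chi$ is a character of $\F_{q^2}^*/\F_q^*$. Summing over cosets of $\F_q^*$ gives $\tau(\Lambda)=-q\chi^{-1}(a)$, where $a\ne0$ has trace zero to $\F_q$. We may take $a=\zeta_{q^2-1}^{(q+1)/2}$ for odd $p$ and $a=1$ for $p=2$. In both cases $\chi(a)=\xi^{q+1}=\pm1$.

(b) Pull back the Artin--Schreier sheaf of $\psi$ along $y\mapsto y^n$ on ${\mathbb G}_{m,k}$. Since $\mu_n$ acts freely, the compactly supported cohomology is a perfect complex over $\O_\ell[\mu_n]$. It is concentrated in degree one, even modulo $\ell$, and each character of $\mu_n$ occurs once. So $H^1_c$ is projective of rank one over a semilocal ring, and hence free. Frobenius is bijective and semilinear for $\zeta\mapsto\zeta^{p^{\pm1}}$, and it multiplies a basis vector by a unit $\gamma$. If the orbit of $\chi$ has length $f$, then $F^f$ acts on the $\chi$-line by $\prod_{j<f}\chi^{p^j}(\gamma)$. By the trace formula this is the Gauss sum of the orbit, after replacing the action of $\mu_n$ by its inverse if necessary.
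\end{proof}

\subsection{Reduction To $2$-Groups}

Let $Q$ be a finite $2$-group. A \emph{group determinant} is a function $V\mapsto\det(u\mid V)$ with $u\in\O_2[Q]^*$. The ring $\O_2[Q]$ is local, so row reduction shows that an invertible matrix over it also defines a group determinant. So does an automorphism $a$ of a perfect complex $K$ of $\O_2[Q]$-modules, through $V\mapsto\det(a\mid(H^*(K)\otimes V)^Q)$. Indeed, if $K$ is represented by a minimal complex of free modules, then $a$ is invertible in each degree.

\begin{definition}
A homomorphism $f:R_0(G)\to\C^*$ is \emph{admissible} if it satisfies the following conditions.
\begin{enumerate}
\item[(A1)] If $\ell\ne2,p$ is prime and the character of $V$ vanishes on the elements of order prime to $\ell$, then $f(V)\equiv1$ modulo the maximal ideal of $\overline{\Z}_\ell$.
\item[(A2)] Let $H\subset G$, let $A$ be a virtual representation of $H$, and let $V$ be a virtual representation of a $p$-group quotient of $H$, with dimension zero and trivial determinant. Then $f(\Ind_H^G(A\otimes V))=1$.
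\item[(A3)] If $p\neq2$ and $Q$ is a $2$-group quotient of $H\subset G$, then some odd power of $V\mapsto f(\Ind_H^GV)$ agrees on $R_0(Q)$ with a group determinant.
\end{enumerate}
\end{definition}

The admissible homomorphisms form a group.

\begin{proposition}\label{prop:rigid}
If $f$ is admissible and $f^2=1$ on $R_1(G)$, then $f=1$ on $R_1(G)$.
\end{proposition}

The idea of recovering root numbers from group determinants comes from the work of Taylor \cite{T} and of Cassou-Nogu\`es and Taylor \cite{CNT} on tame symplectic characters of local and global fields. We first prove a variant of Wall's theorem on torsion units \cite{W}.

\begin{lemma}\label{lem:two}
Let $\delta$ be a group determinant of a $2$-group $Q$ whose values on $R_1(Q)$ are roots of unity. Then $\delta=1$ on $R_1(Q)$.
\end{lemma}

\begin{proof}
Let $J(Q)\subset R_1(Q)$ be generated by the elements $\Ind_H^Q(\rho-1-\det\rho)$, where $\rho$ is a two-dimensional representation of a subgroup $H$ with real character. We claim that $J(Q)=R_1(Q)$.

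By Serre's induction theorems \cite[Part III]{Ma}, every real-valued virtual character is an integral combination of characters induced from real-valued characters of degree at most two. It follows by induction on $|Q|$ that it is congruent modulo $J(Q)$ to a combination of real linear characters. Indeed, this is clear for characters of degree at most two. A character induced from a proper subgroup is induced from a subgroup of index two, to which the inductive hypothesis applies, and linear characters of that subgroup induce to characters of degree two. For real linear characters we have $\eta+\eta'\equiv1+\eta\eta'$. Hence $V\equiv\det V+\dim V-1$ for every real-valued $V$, which proves the claim.

Now fix $H$ and $\rho$, and put $D=H/\ker\rho$. On representations of $D$, the function $\delta\circ\Ind_H^Q$ is the determinant of some $u\in\O_2[D]^*$. Its value on any real-valued $V\in R_0(D)$ is a root of unity, since $2V\in R_1(D)$. We must show that $\det(u\mid\rho-1-\det\rho)=1$. We are free to multiply $u$ by a scalar or by an element of $D$.

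The group $D$ embeds in ${\rm O}_2({\mathbb R})$ or in ${\rm SU}_2$. So it has a cyclic subgroup $C$ for which one of the following holds:
\begin{itemize}
\item $D=C$; we then put $\rho_\chi=\chi+\chi^{-1}$ for each character $\chi$ of $C$.
\item $D=C\sqcup Cs$, where $s$ inverts $C$ and $z=s^2$ has order at most two; we then put $\rho_\chi=\Ind_C^D\chi$.
\end{itemize}
We can choose $C$ so that $\rho$ is one of the $\rho_\chi$. Write $u=a+bs$ with $a,b\in\O_2[C]$, where $b=0$ in the first case. Let $a_0,b_0$ be the augmentations of $a,b$. In the second case, the sign character of $D/C$ shows that $(a_0-b_0)/(a_0+b_0)$ is a root of unity. It lies in $1+2\O_2$, so it is $\pm1$. After multiplying $u$ by a scalar and possibly by $s$, we may assume in both cases that $a_0=1$ and $b_0=0$. Then $u$ acts as $1$ on the characters $1$ and $\det\rho$.

Let a bar denote inversion on $C$, and put $v=a\bar a-zb\bar b=\sum v_hh$. Then $\det(u\mid\rho_\chi)=\chi(v)$. These numbers are roots of unity congruent to $1$, so they have $2$-power order. By Fourier inversion, $|C|v_h$ is an integer of $\Q(\mu_{2^\infty})$. This field is totally ramified at $2$ and $v_h\in\O_2$, so $v_h\in\Z$. Parseval's identity gives $\sum v_h^2=1$. Since $v$ has augmentation $1$, it is an element of $C$. Finally,
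$$v_1=\sum_h a_h^2-\sum_h b_hb_{hz}\equiv a_0^2=1\pmod 2,$$
because the second sum is congruent to $b_0^2=0$ if $z=1$, and its terms come in equal pairs if $z\ne1$. So $v=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rigid}]
By Solomon's theorem \cite[8.10]{Is}, an odd multiple of the trivial character of $G$ is an integral combination of characters $\Ind_H^G1$, where $H=\Gamma\rtimes Q$ with $\Gamma$ cyclic of odd order and $Q$ a $2$-group. Restriction and induction preserve $R_1$. By the projection formula it is enough to show that $f(\Ind_H^GV)=1$ for such $H$ and all $V\in R_1(H)$.

For an odd prime $\ell$, let $\pi_\ell:H\to H$ kill the $\ell$-part $\Gamma_\ell$ of $\Gamma$ and be the identity on $Q$ and on the other primary parts. Then $V-\pi_\ell^*V$ lies in $R_1(H)$, so
$$f_\ell=f(\Ind_H^G(V-\pi_\ell^*V))=\pm1.$$
We claim that $f_\ell=1$. An element of order prime to $\ell$ is conjugate into $\pi_\ell(H)$, so the character of $V-\pi_\ell^*V$ vanishes on it. For $\ell\ne p$ the claim therefore follows from (A1).

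For $\ell=p$, write $H=\Gamma_p\rtimes H'$. An irreducible representation of $H$ has the form $\Ind(A\otimes\chi)$. Here $\chi$ is a character of $\Gamma_p$, extended trivially over its stabilizer in $H'$, and $A$ is a representation of that stabilizer. Applying $\pi_p^*$ gives $\Ind A$. So $V-\pi_p^*V$ is a combination of terms $\Ind(A\otimes(\chi-1))$. As $|\Gamma_p|(\chi-1)$ has trivial determinant, (A2) shows that $f_p$ has odd order. This proves the claim.

Applying the claim for each $\ell$ in turn, we may assume that $V\in R_1(Q)$. If $p=2$ we conclude by (A2). If $p\ne2$ we conclude by (A3) and Lemma \ref{lem:two}.
\end{proof}

\subsection{Congruences for the Local Constants}

\begin{lemma}\label{lem:A2}
Let $V'=\Ind_H^G(A\otimes V)$ be as in {\rm (A2)}. Then $M(V')|_I=0$ and $\epsilon_0(M(V'))=\epsilon(U,V')=1$.
\end{lemma}

\begin{proof}
By Frobenius reciprocity we may assume that $H=G$, and by additivity that $A$ is a true representation. A $p$-group quotient of $G$ kills all inertia groups above $p$. So $V$ defines a virtual lisse sheaf ${\mathcal V}$ on all of $\Y\otimes\Z_p$. Let ${\mathcal A}$ be the lisse sheaf defined by $A$ away from the branch locus. Theorem \ref{thm:twist}, applied to the extension by zero of ${\mathcal A}|_{U/G}$ to $\Y_p$, gives $\epsilon(U,V')=1$.

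In terms of nearby cycles, $M=M(V')$ is the class of
$$\sum_j(-1)^jR\Gamma(\Y_k,R^j\Psi({\mathcal A})\otimes{\mathcal V}).$$
Let $\sigma$ be an irreducible representation of $\W$ with finite image. By the monodromy theorem, the part of $\sigma^*\otimes R^j\Psi({\mathcal A})$ on which $I$ acts unipotently is a direct summand. A lift of Frobenius descends it to a constructible sheaf on $\Y_p$. Theorem \ref{thm:twist} now shows that $(\sigma^*\otimes M)^I$ has dimension $0$ and that $F$ has determinant $1$ on it.

Let $\sum n_j\,\sigma\otimes\alpha_j$ be the part of $M$ made up of unramified twists of $\sigma$. The representation $(\sigma^*\otimes\sigma)^I$ is the sum of the unramified characters $\alpha$ with $\sigma\otimes\alpha\cong\sigma$. These form a cyclic group, of order $h$ say. Therefore $\sum n_j=0$ and $\prod\alpha_j(F)^{hn_j}=1$. The integer $b(\sigma)$ of Theorem \ref{thm:local}(a) is divisible by $h$, since these $\alpha$ do not change $\epsilon_0(\sigma)$. So this part of $M$ vanishes on $I$ and has $\epsilon_0=1$. Every irreducible representation of $\W$ is an unramified twist of some $\sigma$, so we are done.
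\end{proof}

Let $N\triangleleft H\subset G$ and $\ell\ne p$. Since $H/N$ acts freely on $X/N$, the complex $R\Gamma(X/N,\Z_\ell)$ is perfect over $\Z_\ell[H/N]$ (see \cite[3.5]{DL}), and $\W$ acts on it in the derived category. The automorphisms which are trivial on cohomology modulo $\ell$ form a pro-$\ell$ group. So $P$ acts through a finite $p$-group. The central idempotents of this group are defined over $\O_\ell$, and they give a decomposition into perfect complexes
\begin{equation}\label{eq:split}
R\Gamma(X/N,\Z_\ell)\otimes\O_\ell=\bigoplus_\rho K_\rho .
\end{equation}
Here $\rho$ runs over the irreducible representations of $P$, and the stabilizer $\W_\rho$ of $\rho$ in $\W$ acts on $K_\rho$.

\begin{lemma}\label{lem:swan}
If $V\in R_0(G)$, then $M(V)|_P=0$. If also $\det V=1$, then $\det M(V)=1$.
\end{lemma}

\begin{proof}
For the first assertion we show that each $g\ne1$ has trace zero on each $P$-isotypic part of $H^*(X)$. If a prime $\ell\ne p$ divides the order of $g$, use \eqref{eq:split} with $N=1$: the character of a projective $\O_\ell[G]$-module vanishes at $g$. If $g$ has $p$-power order, apply Lemma \ref{lem:A2} to $H=\langle g\rangle$ and $|H|(\chi-1)$, for each character $\chi$ of $H$. It shows that all eigenspaces of $g$ have the same class as virtual representations of $I$, and again the trace is zero.

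The character $\det M(V)$ is the restriction of a character of ${\rm Gal}(\overline{\Q}/\Q)$. At almost all primes the fiber is smooth and the action is free, so this character is trivial on Frobenius by Theorem \ref{thm:twist}. It is then trivial by Chebotarev's theorem.
\end{proof}

In particular, $\epsilon_p(\Y,V)$ does not depend on $\psi$ or $dx$ when $V\in R_1(G)$.

\begin{proposition}\label{prop:adm}
The functions $\tau(\Lambda(V))$, $\epsilon(U,V)$ and $\epsilon_0(M(V))$ of $V$ are admissible.
\end{proposition}

\begin{proof}
For each $\ell\ne p$, Lemma \ref{lem:gauss}(b) gives $\tau(\Lambda(V))=\det(u\mid V)$ with $u=\prod\gamma(g)^{c_g}\in\O_\ell[G]^*$. This implies (A1) and (A3) for the first function. It satisfies (A2) because the characters occurring there vanish on elements of order prime to $p$.

For the other two functions (A2) is Lemma \ref{lem:A2}. The classes $H(U,V)$ and $M(V)$ are the cohomology of lisse sheaves on $U/G$ and $X/G$, so their reductions modulo $\ell$ depend additively on the reduction of $V$. In (A1) that reduction is zero. This gives (A1), using Theorem \ref{thm:local}(d) for $\epsilon_0$.

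It remains to check (A3). Let $p\ne2$, $\ell=2$, $Q=H/N$ and $V\in R_0(Q)$. For $\epsilon(U,\cdot)$, use the automorphism $-F$ of the perfect complex $R\Gamma_c((U/N)_k,\Z_2)$. For $\epsilon_0$, let $M_\rho(V)$ be the class of $(H^*(K_\rho)\otimes V)^Q$. It has dimension zero, and
$$M(\Ind_H^GV)=\sum_\rho\Ind_{\W_\rho}^{\W}M_\rho(V),$$
where $\rho$ runs over representatives of finitely many $\W$-orbits. By inductivity we may treat each $\epsilon_0(M_\rho(V))$ separately.

For $\rho=1$, choose $n$ prime to $p$ such that $t^n$ is unipotent on the cohomology of $K_1$, both rationally and modulo $2$. With $\gamma$ as in Lemma \ref{lem:gauss}(b), the endomorphism $\gamma(t)$ of $K_1$ is invertible on cohomology modulo $2$, and so it is an automorphism. By Theorem \ref{thm:local}(c), $\epsilon_0(M_1(V))=\det(\gamma(t)\mid M_1(V))$. This is a group determinant.

A representation $\rho\ne1$ extends to a representation $\sigma$ of $\W_\rho$, and then $M_\rho(V)=\sigma\otimes A(V)$ with $A(V)$ tame \cite[1.3, 1.4]{BH}. As $A(V)$ has dimension zero, Theorem \ref{thm:local}(e) provides $w\in\W_\rho$, independent of $V$, such that
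$$\epsilon_0(M_\rho(V))^{\dim\rho}=\det(w\mid A(V))^{\dim\rho}=\det(w\mid M_\rho(V)).$$
The right side is a group determinant, and $\dim\rho$ is odd because it is a power of $p$.
\end{proof}

\subsection{The General Formula}

We next compute the squares of the constants.

\begin{lemma}\label{lem:square}
For $V\in R_1(G)$ we have $\epsilon_p(\Y,V)^2=p^{-(d+1)\dim H(B,V)}$.
\end{lemma}

\begin{proof}
Put $M=M(V)$ and $m=\dim M^I$. Poincar\'e duality gives $M^*=M(d)$, so $\det(F\mid M^I)^2=p^{dm}$. By Lemma \ref{lem:swan}, $M$ has trivial determinant, and its dimension and Swan conductor are zero. Thus $a(M)=-m$, and Theorem \ref{thm:local}(b) gives $\epsilon_0(M)^2=p^{-m}$.

Put $N=H(\X_p,V)$. Since $\X$ is regular, absolute purity \cite{Fu} identifies $H^i_{\X_k}(\X\otimes\Z_p^{nr},\Ql)$ with $H^{2d+2-i}(\X_k,\Ql)^*(-d-1)$. The localization sequence, proper base change and the Hochschild--Serre sequence for $I$ then give
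$$N^*(-d-1)=N-M^I+M^I(-1).$$
Taking determinants of $F$, we find $\epsilon(\X_p,V)^2=p^{m-(d+1)\dim N}$. Finally, $\dim H(U,V)=0$ by \eqref{eq:lef}, so $\dim N=\dim H(B,V)$.
\end{proof}

\begin{lemma}\label{lem:weights}
For $V\in R_1(G)$ we have $\epsilon(B,V)^2\,\tau(\Lambda(V))^2=p^{-(d+1)\dim H(B,V)}$.
\end{lemma}

\begin{proof}
Let a subscript $w$ denote the part of Frobenius weight $w$. Since $\epsilon(B,V)$ is real, its square is $p^{-\sum w\dim H(B,V)_w}$. By Lemma \ref{lem:gauss}(a) and \eqref{eq:dimL}, $\tau(\Lambda(V))^2=p^{-\dim H(\L,V)}$. So we must show that
\begin{equation}\label{eq:weights}
\sum_w(d+1-w)\dim H(B,V)_w=\dim H(\L,V).
\end{equation}
Fix $g\ne1$. For a $g$-stable subvariety $S\subset B$ put
$$\theta(S)=\sum_{i,w}(-1)^i(d+1-w)\,{\rm Re}\Tr(g\mid H^i_c(S_k)_w).$$
As $V$ has real character and dimension zero, \eqref{eq:weights} will follow from \eqref{eq:lef} once we show that $\theta(B)=e(\L^g)$.

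The function $\theta$ is additive. If $S$ is smooth and projective of pure dimension $n$, then $H^i(S_k)$ has weight $i$ and is dual to $H^{2n-i}(S_k)$. Hence $\theta(S)=(d+1-n)e(S^g)$.

Let $H$ run over the subgroups normalized by $g$, and let $\mu(H)=\mu(1,H)$ be the M\"obius function of this poset. Stratify $B$ by inertia groups. The strata moved by $g$ contribute nothing to $\theta$, so $\theta(B)=-\sum_{H\ne1}\mu(H)\theta(B^H)$. By Lemma \ref{lem:fixed}, this can be written as an integral with respect to the Euler characteristic:
\begin{align*}
\theta(B)&=-\int_{B^g}\sum_{H\subset I_x}\mu(H)\,(d+1-\dim T_x^H)\,de\\
&=\int_{B^g}\sum_{H\subset I_x}\mu(H)\dim T_x^H\,de .
\end{align*}
In the first line we have included the term $H=1$, which is zero. In the second we have used that $\sum_{H\subset I_x}\mu(H)=0$, since $I_x\ne1$ is normalized by $g$.

The pointwise stabilizer of a $g$-stable line is also normalized by $g$. So M\"obius inversion gives $e(\L^g)=\sum_H\mu(H)e(S_H)$, where $S_H$ is the variety of $g$-stable lines in the spaces $T_x^H$ with $x\in B^g\cap B^H$. This variety is the disjoint union of the projective bundles of the eigenbundles of $g$. Hence $e(S_H)=\int_{B^g\cap B^H}\dim T_x^H\,de$, and $e(\L^g)=\theta(B)$.
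\end{proof}

\begin{theorem}\label{thm:formula}
For all $V\in R_1(G)$,
$$\epsilon_p(\Y,V)=\epsilon(B,V)\,\tau(\Lambda(V)).$$
\end{theorem}

\begin{proof}
The ratio of the two sides is $f(V)=\epsilon_0(M(V))\epsilon(U,V)\tau(\Lambda(V))^{-1}$. It is admissible by Proposition \ref{prop:adm}, and $f^2=1$ on $R_1(G)$ by Lemmas \ref{lem:square} and \ref{lem:weights}. Now apply Proposition \ref{prop:rigid}.
\end{proof}

Taking signs and using Lemma \ref{lem:gauss}(a) proves Theorem \ref{thm:main}.

\subsection{The Crossing Locus}

Let $D$ be the disjoint union of the $d$-dimensional irreducible components of $B$. By Lemma \ref{lem:fixed} it is smooth and projective. Write $Z=Z_p$, and let $Z'\subset D$ be its preimage. Near a point $x\notin Z$, all nontrivial elements of $I_x$ have the same fixed locus, so $D-Z'\cong B-Z$.

The points of $Z'$ above $x\in Z(k)$ correspond to the \emph{mirrors} of $I_x$, that is, the hyperplanes of $T_x$ fixed pointwise by a nontrivial element. Indeed, the pointwise stabilizer of a mirror fixes a single smooth divisor through $x$. For $g\neq1$ of order $n$ prime to $p$, let $D_g$ be the union of the components of $D_k$ whose pointwise stabilizer is $\langle g\rangle$ and on whose normal bundle $g$ acts by $\zeta_n$. Put
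$$b_g=e\big((\L_g|_Z)/C_G(g)\big)-e\big((Z'\cap D_g)/C_G(g)\big).$$
These integers and the cohomology of $Z'$ depend only on $Z$ and $T|_Z$ with their $G$-actions. The precise form of Theorem \ref{thm:cross}(a) is
\begin{equation}\label{eq:cross}
W_p(\Y,V)=W(Z,V)\,W(Z',V)\leg{\prod_g\Delta(g,V)^{b_g}}{p}.
\end{equation}

\begin{lemma}\label{lem:odd}
Let $S$ be a smooth projective $G$-variety over $\F_p$ of odd pure dimension $n$, and let $V$ be orthogonal. Then $\dim H(S,V)$ is even and $\epsilon(S,V)>0$.
\end{lemma}

\begin{proof}
We may take $V$ to be a true representation. Duality pairs degree $i$ with degree $2n-i$, with values in $\Ql(-n)$, and it is alternating in degree $n$. So the dimension is even and $\det(-F)$ is a power of $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cross}(a)]
We have $\epsilon(B,V)=\epsilon(D,V)\epsilon(Z,V)/\epsilon(Z',V)$, and $\epsilon(D,V)>0$ by Lemma \ref{lem:odd}. At $x\in B-Z$, the only line of $\L$ with nontrivial stabilizer is the invariant complement of $T_x^{I_x}$. Therefore $c_g-b_g=e(D_g/C_G(g))$. By the same duality argument this integer is even, say $2n_g$, and $n_{g^p}=n_g$. Since $\varphi_p\Delta(g,V)=\Delta(g^p,V)$, the number $\prod\Delta(g,V)^{n_g}$ is fixed by $\varphi_p$. Its square has symbol $1$, so Theorem \ref{thm:main} gives \eqref{eq:cross}.
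\end{proof}

For the remaining statements we recall the local form of the cover; compare the appendix of \cite{CEPT1}. Suppose that $\Y$ is regular and that, near the image of $x$, the branch locus lies in a normal crossings divisor $y_1\cdots y_s=0$. By Abhyankar's lemma, $I_x$ is abelian and is generated by the cyclic inertia groups $I_i$ of the divisors $y_i=0$. The nontrivial $I_i$ are groups of reflections with distinct mirrors. Diagonalizing them simultaneously shows that $I_x=\prod I_i$. Thus, on strict henselizations,
\begin{equation}\label{eq:kummer}
\O_{\X,x}=\O_{\Y,y}[y_1^{1/n_1},\dots,y_s^{1/n_s}],\qquad n_i=|I_i| .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:cross}(b)]
By \eqref{eq:kummer}, $Z$ is the preimage of the set of crossing points of the branch divisor. The two mirrors at a point of $Z$ lie over different components of that divisor. So $Z'$ consists of two copies of $Z$, and $W(Z',V)=1$. The contribution of $z$ to $W(Z,V)$ is
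$$\det(-{\rm Frob}_z\mid V^{I_x})=(-1)^{\dim V^{G_z}}.$$

The fiber of $\L$ at a point of $Z$ is a projective line minus the two mirrors, and the stabilizer is constant on it. It therefore contributes $0$ to each $b_g$. Now let $q_z=p^f$ and choose a branch at $z$. This choice gives $f$ orbits of $G$ on $Z'(k)$, which meet $D_g,D_{g^p},\dots,D_{g^{p^{f-1}}}$ for a generator $g$ of the inertia group of the branch. Their contribution to \eqref{eq:cross} is
$$\leg{\prod_{j<f}\varphi_p^j\Delta(g,V)}{p}=\leg{\Delta(g,V)}{q_z}.$$
Changing the generator replaces $\Delta(g,V)$ by a Galois conjugate. This does not change the symbol, since $E/\Q$ is abelian. Multiplying over all $z$ and $p$ completes the proof.
\end{proof}

\subsection{Arbitrary Dimension and Determinant}

Let $d$ be odd, assume (NC) at $p$, and let $V$ be any orthogonal virtual representation. Let $Y_i$ be the components of $\Y_k$ and $m_i$ their multiplicities. Let $Y_i^\circ$ be the complement in $Y_i$ of the other components, and put $e_i=e(Y_i^\circ)$. Let $g_i$ be the image of $t$ in the inertia group of a component of $\X_k$ above $Y_i$. Put
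\begin{align*}
r&=\sum_ie_i\,(m_i\dim V-\dim V^{g_i}),\\
\Delta&=(-1)^{r/2}\prod_i\Big(m_i^{\dim V^{g_i}}\det(1-g_i\mid V/V^{g_i})\Big)^{e_i}.
\end{align*}
For $j\geq1$, let $S_j$ be the disjoint union of the reduced preimages in $\X$ of the $j$-fold intersections of components of $\Y_p$. The precise form of Theorem \ref{thm:allV} is
\begin{equation}\label{eq:allV}
W_p(\Y,V)=\leg{\Delta}{p}\prod_{j\ {\rm even}}W(S_j,V).
\end{equation}
For $d=1$ the last product is $\prod_z(-1)^{\dim V^{G_z}}$, taken over all crossing points of $\Y_p$.

\begin{proof}[Proof of Theorem \ref{thm:allV}]
By \eqref{eq:kummer}, $S_j$ is smooth and projective of dimension $d+1-j$. Inclusion and exclusion, together with Lemma \ref{lem:odd}, gives $W(\X_p,V)=\prod_{j\ {\rm even}}W(S_j,V)$.

Put $M=M(V)$. The argument of Lemma \ref{lem:odd} shows that $\dim M$ is even, that $M|_I$ is self-dual, and that $\det M$ is a power of the cyclotomic character. In particular the sign of $\epsilon_0(M)$ does not depend on $\psi$.

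We now use the known description of the nearby cycles of the tame sheaf defined by $V$ under (NC); see \cite{S1,Na}. Wild inertia acts trivially. On a stratum lying on exactly $s$ components, $R^0\Psi$ is lisse and tamely ramified along the boundary, and $R^j\Psi=R^0\Psi\otimes\bigwedge^j(\Ql(-1)^{s-1})$. On $Y_i^\circ$, the stalk of $R^0\Psi$ is induced from the subgroup of index $m_i$ in $I/P$, whose generator $t^{m_i}$ acts on $V$ by $g_i^{\pm1}$.

A tame lisse sheaf has Euler characteristic equal to its rank times that of the stratum \cite{Il}. Apply this to the eigensheaves of $t$. The strata with $s>1$ contribute zero, and we obtain
$$\det(1-xt\mid M)=\prod_i\det(1-x^{m_i}g_i\mid V)^{e_i}.$$
Comparing degrees, and leading terms at $x=1$, gives $\dim M-\dim M^t=r$ and $\Delta(t,M)=\Delta$. By Theorem \ref{thm:local}(c) and Lemma \ref{lem:gauss}(a), the sign of $\epsilon_0(M)$ is $\leg{\Delta}{p}$.
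\end{proof}

\section{Examples}\label{sec:ex}

We first test the formula in a case where (NC) fails. Let $L$ be the splitting field of $x^3-10$, a tame extension of $\Q$ with group $G=S_3$. Its completion at $2$ is $\Q_2(\mu_3,\varpi)$ with $\varpi^3=2$. Let $V=\rho-1-\det\rho$, where $\rho$ is irreducible of dimension two, so that $\dim V^G=-1$. Let $\X$ be the minimal regular model over $\O_L$ of the elliptic curve $y^2=x^3+2$, which has wild reduction at $2$.

The fiber over $\varpi$ has type $I_0^*$. An element $g$ of order three fixes the identity component pointwise, rotates the central component, and permutes the other three. It has one further fixed point, with local coordinates $x/\varpi$ and $y/\varpi$, where it acts by a scalar. So $\Y$ is singular, and the central component has even multiplicity. Here $Z$ is one closed point, $Z'$ is empty and $b_g=2$. Formula \eqref{eq:cross} gives $W_2(\Y,V)=-1$.

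This can be checked directly. By Theorem \ref{thm:local}(e), the $H^1$ of the curve contributes $1$ to $\epsilon_0(M(V))$, while $H^0$ and $H^2$ contribute equal real numbers. In $\epsilon(\X_2,V)$, the group $H^0$ and the two $G$-stable components each contribute the sign $-1$. The orbit of three components contributes $+1$.

Our second example shows that each hypothesis of Theorem \ref{thm:main} on the action and on the dimension and determinant of $V$ is needed.

\begin{proposition}
Suppose that any one of the three conditions ``the action is tame'', ``$\dim V=0$'' and ``$\det V=1$'' is dropped. Then, even for $d=1$ and orthogonal $V$, the sign $W_p(\Y,V)$ is not determined by $V$ and the $G$-scheme $\X_p$.
\end{proposition}

\begin{proof}
Consider the projective Weierstrass models
$$\E_6:\ y^2=(x+1)(x^2+2x+2),\qquad \E_7:\ y^2=(x+1)(x^2-2),$$
with discriminants $-2^6$ and $2^7$. Both reduce modulo $2$ to the cuspidal cubic $y^2=(x+1)x^2$. Both are regular at the cusp, because the constant terms are $\pm2$. So $\E_a$ is a minimal regular model, of type II at $2$, and its conductor is $2^a$ by the Ogg--Saito formula.

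Let $\X^{(a)}=\E_a\otimes\Z[(1+\sqrt5)/2]$, and let $\eta$ be the nontrivial character of $\Gamma={\rm Gal}(\Q(\sqrt5)/\Q)$. Let $\Gamma'$ be the group of order two generated by translation by $(-1,0)$, with nontrivial character $\eta'$. Consider three cases:
\begin{enumerate}
\item[(i)] $G=1$ and $V=1$, where only the condition on $\dim V$ fails;
\item[(ii)] $G=\Gamma$ and $V=1-\eta$, where only the condition on $\det V$ fails;
\item[(iii)] $G=\Gamma\times\Gamma'$ and $V=(1-\eta)(1-\eta')$, where only tameness fails.
\end{enumerate}
In each case the fibers of $\X^{(6)}$ and $\X^{(7)}$ at $2$ are isomorphic as $G$-schemes.

The translation acts trivially on the cohomology of the generic and special fibers. The cohomology of the cuspidal cubic is the inertia-invariant part of that of the generic fiber. So in each case the constant at $2$ is Deligne's constant of $H^*(\E_a\otimes\overline{\Q}_2)\otimes(1\pm\eta)$. The constant of $H^*(\E_a\otimes\overline{\Q}_2)$ is real. Since $2$ is inert in $\Q(\sqrt5)$, twisting by $\eta$ multiplies it by $(-1)^a$. Hence $W_2(\X^{(a)}/G,V)=(-1)^a$ in all three cases.
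\end{proof}

\end{document}
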